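\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}
\title{How little regularity is needed for eventual smoothness\\
in the three-dimensional chemotaxis-Navier-Stokes system?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study arbitrary weak solutions of
\[
\left\{\begin{array}{rcl}
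n_t+u\cdot\nabla n&=&\Delta n-\nabla\cdot(n\chi(c)\nabla c),\\
c_t+u\cdot\nabla c&=&\Delta c-nf(c),\\
u_t+(u\cdot\nabla)u&=&\Delta u+\nabla P+n\nabla\Phi,\qquad\nabla\cdot u=0,
\end{array}\right.\qquad(\star)
\]
in a smoothly bounded domain $\Omega\subset\R^3$, under no-flux and no-slip conditions, whose velocity obeys Leray's energy inequality. The weak formulation requires $n|\chi(c)\nabla c|$ to be integrable locally in time. Suppose that the same is true of $n|\chi(c)\nabla c|^{1+\delta}$ for some $\delta>0$, however small. We prove that a solution of positive mass is then eventually smooth if and only if
\[
\int_0^\infty\io\min\{n,1\}=\infty,
\]
and that this condition holds automatically when $\delta>\frac23$. Such solutions become spatially homogeneous at an exponential rate.

No entropy inequality is assumed. The domain need not be convex, $\chi$ may change sign, and $\chi$ and $f$ need not be related.
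\end{abstract}

\section{Introduction}

{\bf Eventual smoothness in fluids and in bacterial suspensions.}\quad
A weak solution of the unforced three-dimensional Navier-Stokes equations which obeys the strong energy inequality is smooth after a finite time, no matter how it was constructed (\cite{leray}, \cite{sohr}). We ask how much of this remains true when the fluid is driven by bacteria swimming toward a nutrient which they consume, as in the model
\begin{equation}\label{0}
\left\{\begin{array}{ll}
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(n\chi(c)\nabla c),&x\in\Omega,\ t>0,\\
c_t+u\cdot\nabla c=\Delta c-nf(c),&x\in\Omega,\ t>0,\\
u_t+(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\Phi,\quad\nabla\cdot u=0,\quad&x\in\Omega,\ t>0,\\
\partial_\nu n=\partial_\nu c=0,\quad u=0,&x\in\partial\Omega,\ t>0,
\end{array}\right.
\end{equation}
of Tuval et al.~\cite{tuval}.

\head{Which weak solutions are known to become smooth?}
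Winkler \cite{win16} constructed global weak solutions of \eqref{0} in convex domains, assuming $\chi>0$ and
\begin{equation}\label{struct}
(f/\chi)'>0,\qquad(f/\chi)''\le0,\qquad(\chi f)''\ge0 .
\end{equation}
Under the same assumptions he proved eventual smoothness and stabilization of all {\em eventual energy solutions} (\cite[Theorem 1.3]{win17}). This is the result closest to ours. Besides Leray's inequality, such solutions must satisfy a second energy-type inequality, for a functional containing $\io n\ln n$ and $\io\frac{\chi(c)}{f(c)}|\nabla c|^2$. For large times they must also have, among others, the local properties $n\in L^4$, $\nabla n\in L^2$, $c\in L^\infty$ and $\nabla c^{1/4}\in L^4$.

Later work has mostly refined the picture for selected solutions. For the one from \cite{win16}, the set of singular times is estimated in \cite{win23} and \cite{fuest}, and \cite[Remark 1.2]{fuest} points out that other solutions are not covered. Eventual smoothness of solutions obtained by approximation also appears in \cite{black} and, for the half-space, in \cite{chenyu}. Exponential rates for small data are derived in \cite{caolankeit}, and convexity is removed in related problems in \cite{jwz}. Recently, global classical solutions for large data have been found for the prototypical chemotaxis-Stokes system in $\R^3$ and for the fluid-free system (\cite{swy1}, \cite{swy2}).

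For a general weak solution there is a more basic obstacle. We shall see that $n\in L^{4/3}$ and $\nabla c\in L^{4/3}(W^{1,4/3})$ locally in time, and at this level it is unclear whether any nonlinear function of $n$ obeys the expected equation. These exponents are far outside the range of the DiPerna-Lions theory (\cite{dl}, \cite{bcc}). They also lie outside the larger range available for nonnegative solutions of transport equations (\cite{bcd}), which is sharp (\cite{bck}).

\head{Main results: Eventual smoothness under an almost minimal flux condition.}
Throughout, $\Omega\subset\R^3$ is a bounded domain with smooth boundary, and
\begin{equation}\label{coeff}
\left\{\begin{array}{l}
\chi\in C^2([0,\infty)),\qquad f\in C^1([0,\infty)),\qquad\Phi\in W^{1,\infty}(\Omega),\\
f=0\mbox{ on }[0,c_\star]\mbox{ and }f>0\mbox{ on }(c_\star,\infty)\mbox{ for some }c_\star\ge0 .
\end{array}\right.
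\end{equation}
The subscript $loc$ refers to time only. Thus $L^p_{loc}$ means $L^p_{loc}(\bar\Omega\times(0,\infty))$, and $L^p_{loc}(X)$ means $L^p_{loc}((0,\infty);X(\Omega))$. We write $\|\cdot\|_p$ for the norm in $L^p(\Omega)$ and $\overline\varphi$ for the mean of $\varphi$ over $\Omega$.

\begin{defi}\label{d_leray}
A weak solution of \eqref{0} in the sense of Definition \ref{d_weak} is a {\em Leray solution} if $u\in L^\infty_{loc}(L^2)\cap L^2_{loc}(W^{1,2}_0)$ and if for a.e.~$s>0$ and a.e.~$t>s$,
\begin{equation}\label{energy}
\frac12\io|u(\cdot,t)|^2+\int_s^t\io|\nabla u|^2\le\frac12\io|u(\cdot,s)|^2+\int_s^t\io nu\cdot\nabla\Phi .
\end{equation}
A weak solution is {\em eventually smooth} if for some $T>0$, after a change on a null set, its components belong to $C^{2,1}(\bar\Omega\times[T,\infty))$ and solve \eqref{0} classically there.
\end{defi}
As $\Phi$ is only Lipschitz continuous, we here read $\nabla P+n\nabla\Phi$ as $\nabla\Pi-\Phi\nabla n$ with $\Pi=P+n\Phi\in C^{1,0}$. Let $\lambda_N$ and $\lambda_S$ be the first positive eigenvalues of the Neumann Laplacian and of the Stokes operator.

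\begin{theo}\label{t1}
Assume \eqref{coeff}, and let $(n,c,u)$ be a Leray solution with $n\not\equiv0$ such that
\begin{equation}\label{flux}
n|\chi(c)\nabla c|^{1+\delta}\in L^1_{loc}\qquad\mbox{for some }\delta>0 .
\end{equation}
Then $(n,c,u)$ is eventually smooth if and only if
\begin{equation}\label{nc}
\int_0^\infty\io\min\{n,1\}=\infty .
\end{equation}
In this case $c(\cdot,t)$ converges uniformly to a constant $c_\infty\in[0,c_\star]$ as $t\to\infty$, and
\begin{equation}\label{rates}
\begin{aligned}
\|n(\cdot,t)-\overline n\|_\infty+\|\nabla c(\cdot,t)\|_\infty&=O(e^{-\lambda t})&&\mbox{for all }\lambda<\lambda_N,\\
\|u(\cdot,t)\|_\infty&=O(e^{-\lambda t})&&\mbox{for all }\lambda<\min\{\lambda_N,\lambda_S\}.
\end{aligned}
\end{equation}
\end{theo}
With $\delta=0$, condition \eqref{flux} is part of the definition of a weak solution. Condition \eqref{nc} can fail only if, in the long run, the whole population collapses onto sets of vanishing measure. Somewhat more local integrability excludes this.

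\begin{theo}\label{t2}
Under the hypotheses of Theorem \ref{t1}, suppose that $\delta>\frac23$, or that $\nabla c\in L^s_{loc}$ for some $s>4-2\delta$. Then \eqref{nc} holds, so that $(n,c,u)$ is eventually smooth and satisfies \eqref{rates}.
\end{theo}

\noindent{\bf Remark.}\quad
i) By a shift in time, all hypotheses need only hold for large $t$. In this form they are also necessary. So \eqref{energy}, \eqref{flux} and \eqref{nc} characterize the eventually smooth weak solutions of positive mass.

ii) Eventual energy solutions satisfy \eqref{flux} with $\delta=1$ for large $t$. Hence the smoothness and convergence of $(n,c,u)$ asserted in \cite[Theorem 1.3]{win17} hold without the second energy inequality, without \eqref{struct} and without convexity.

iii) By Lemmata \ref{l_c} and \ref{l_max}, \eqref{flux} holds for large $t$ if $n\chi(c)\nabla c\in L^p_{loc}$ for some $p>1$, or if $n\in L^p_{loc}$ for some $p>\frac32$. Since $n\le k\min\{n,1\}+k^{1-p}n^p$ for $k\ge1$, \eqref{nc} holds if $\int_t^{t+1}\io n^p$ stays bounded along one sequence $t\to\infty$ for some $p>1$. By Lemma \ref{l_basic}, such a bound for $\int_t^{t+1}\io|\nabla n|$ suffices as well.

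iv) We do not reach the exact analogue of Leray's theorem, which would assume \eqref{energy} alone. We leave open whether $\delta=0$ is admissible, and whether \eqref{nc} can fail when $\delta\le\frac23$. We make no new claim on existence.

\head{Main ideas. Organization of the paper.}
As in \cite{win17}, we show that the signal becomes uniformly close to a constant and then use this to regularize $n$. The new part is the derivation, from the weak formulation, of a supersolution inequality for $\ln(1+n)$. An inequality of this type is postulated in the generalized solution concept of \cite{win15}.

Section \ref{s3} gives a criterion for such an inequality. We mollify with a kernel that dominates its own derivatives. Nonnegativity then controls the divergence of the mollified flux, even where the flux itself is large. In Section \ref{s4} the criterion is applied to $c$, which turns out to be eventually bounded for every Leray solution, and to converge uniformly under \eqref{nc}.

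Section \ref{s5} is the core. Once $c$ has small oscillation, we show that the part of $\nabla c$ which is much larger than the maximal function of $u$ is small in a scale-invariant Morrey space. This part can be absorbed in a weighted $L^1$ estimate, at the price of a small power of the height at which the drift is truncated. Condition \eqref{flux} keeps this height polynomial in the inverse mollification length, and the estimate for the fluid transport has a power to spare. Sections \ref{s6} and \ref{s7} turn the logarithmic inequality into $L^4$ bounds, smoothness and decay.

\section{Weak solutions}\label{s2}
For $w,F,g\in L^1_{loc}$ we say that $w_t=\nabla\cdot F+g$ holds {\em weakly} if
\[
-\iint w\phi_t=-\iint F\cdot\nabla\phi+\iint g\phi\qquad\mbox{for all }\phi\in C_0^\infty(\bar\Omega\times(0,\infty)).
\]
This includes the no-flux condition. Inequalities are defined in the same way with $\phi\ge0$. The following is \cite[Definition 2.1]{win17} without the initial data, which play no role here.

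\begin{defi}\label{d_weak}
A {\em weak solution} of \eqref{0} consists of nonnegative $n,c\in L^1_{loc}(W^{1,1})$ and a solenoidal $u\in L^1_{loc}(W_0^{1,1})$ such that $nf(c)$, $|u|^2$, $n\chi(c)\nabla c$, $nu$ and $cu$ belong to $L^1_{loc}$, that
\[
n_t=\nabla\cdot(\nabla n-n\chi(c)\nabla c-nu)\qquad\mbox{and}\qquad c_t=\nabla\cdot(\nabla c-cu)-nf(c)
\]
hold weakly, and that the third equation in \eqref{0} holds when tested against solenoidal fields from $C_0^\infty(\Omega\times(0,\infty);\R^3)$.
\end{defi}
From now on $(n,c,u)$ is a fixed Leray solution with $n\not\equiv0$.

\begin{lem}\label{l_basic}
The mass $m:=\io n>0$ is constant, and $\frac{d}{dt}\io c=-\io nf(c)$. Moreover, $n,c\in L^1_{loc}(L^{3/2})$, $n\in L^{4/3}_{loc}$ and $u\in L^{10/3}_{loc}$.
\end{lem}
\proof
The identities follow from test functions independent of $x$. The rest follows from $W^{1,1}(\Omega)\hookrightarrow L^{3/2}(\Omega)$, from $\io n^{4/3}\le m^{1/3}\|n\|_{3/2}$ and from $\io|u|^{10/3}\le C\|u\|_2^{4/3}\|\nabla u\|_2^2$.
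\qed

We shall need a chain rule which allows one of two equations to be an inequality.

\begin{lem}\label{l_chain}
For $i=1,2$ let $y_i\in L^2_{loc}(W^{1,2})$ take values in a closed interval $I_i$, and let $F_i\in L^2_{loc}$ and $g_i\in L^1_{loc}$. Suppose that $\partial_ty_1\ge\nabla\cdot F_1+g_1$ and $\partial_ty_2=\nabla\cdot F_2+g_2$ weakly. Let $G\in C^2(I_1\times I_2)$ have bounded first and second derivatives, with $G_1\ge0$, where $G_i:=\partial_iG$. Then
\[
\frac{d}{dt}\io G(y)\ge\sum_{i=1}^2\io\big\{G_i(y)g_i-\nabla G_i(y)\cdot F_i\big\}\qquad\mbox{in }\mathcal D'((0,\infty)).
\]
\end{lem}
\proof
Let $T_\tau$ be the Neumann heat semigroup $e^{\tau\Delta}$ composed with a symmetric time mollifier of width $\tau$. It is symmetric and preserves constants and order. Given $0\le\zeta\in C_0^\infty((0,\infty))$, test the $i$-th relation with $T_\tau(\zeta G_i(T_\tau y))$ and add. The left-hand sides sum to $-\int\zeta'\io G(T_\tau y)$. As $\tau\to0$, the test functions stay bounded and converge to $\zeta G_i(y)$ in $L^2(W^{1,2})$, so that we may pass to the limit.
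\qed

\section{A logarithmic inequality for equations with integrable flux}\label{s3}
Fix $\kappa\in(0,\frac1{20}]$ and put $M:=4/\kappa$. Let $A_r\varphi(x)$ be the mean of $\varphi$ over $B_r(x)\cap\Omega$. The operators $A_r$ are bounded in each $L^p(\Omega)$, uniformly in $r$.

We use two classical facts. The Neumann heat kernel $\Gamma(t,x,y)$ satisfies, for all $t>0$ and with $t_1:=\min\{t,1\}$,
\begin{equation}\label{gauss}
\Gamma\ge\tfrac1Ct_1^{-3/2}e^{-C|x-y|^2/t},\qquad
\Gamma+t^{1/2}|\nabla_x\Gamma|+t|\Delta_x\Gamma|\le Ct_1^{-3/2}e^{-|x-y|^2/(Ct)}
\end{equation}
(\cite{gsc}, \cite{ei}). Secondly, there is a power $\Lambda$ of $2$ such that for $p\in\{1,2\}$, $p^*=\frac{3p}{3-p}$ and all $r>0$, the Sobolev-Poincar\'e inequality holds in the form
\begin{equation}\label{sp}
\big(A_r|\varphi-A_r\varphi(x)|^{p^*}\big)^{1/p^*}(x)\le Cr\big(A_{\Lambda r}|\nabla\varphi|^p\big)^{1/p}(x),\qquad x\in\Omega .
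\end{equation}
For $\eps\in(0,1)$ we define
\[
K_\eps:=(1-2^{3-M})\sum_{i\ge0}2^{(3-M)i}e^{4^i\eps^2\Delta}.
\]
The following properties are checked in the appendix.

\begin{lem}\label{l_ker}
With constants depending only on $\Omega$ and $\kappa$, the kernel of $K_\eps$ is comparable to $\eps^{-3}(1+|x-y|/\eps)^{-M}$ and satisfies $\eps|\nabla_xK_\eps|+\eps^2|\Delta_xK_\eps|\le CK_\eps$. Moreover,
\begin{equation}\label{comm}
|\nabla K_\eps\varphi|\le CK_\eps|\nabla\varphi|\qquad\mbox{for all }\varphi\in W^{1,1}(\Omega).
\end{equation}
\end{lem}
Let $\K$ be $K_\eps$ composed with convolution in time against the probability density proportional to $(1+t^2/\eps^4)^{-M/2}$. This symmetric operator is a contraction in $L^p(\Omega\times\R)$, and for $p<\infty$ it converges strongly to the identity as $\eps\to0$. Its kernel is comparable to $\eps^{-5}\rho^{-M}$, where for $z=(x,t)$ and $z'=(x',t')$,
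\[
\rho(z,z'):=(1+|x-x'|/\eps)(1+|t-t'|/\eps^2).
\]

In the rest of this section, $0\le v\in L^1(\R;W^{1,1}(\Omega))$ and $J,g\in L^1(\Omega\times\R)$ vanish for $t$ outside a compact interval $I\subset(0,\infty)$, and
\[
v_t=\nabla\cdot(\nabla v-J)+g\qquad\mbox{weakly.}
\]
We put
\[
w:=1+v,\qquad W:=\K(w+\eps|J|+\eps^2|g|),\qquad\|R\|_*:=\iint_{\Omega\times\R}|R|\,W^{\kappa-1}.
\]
The function $W\ge1$ is bounded in $L^1(\Omega\times I)$ uniformly in $\eps$. Since $\rho(z,z'')\le\rho(z,z')\rho(z',z'')$, it varies slowly:
\begin{equation}\label{slow}
W(z')\le C\rho(z,z')^MW(z).
\end{equation}
In particular $\|A_\eps R\|_*$ is comparable to $\|R\|_*$ for $R\ge0$.

For $0<r\le\eps$ let $\I_r$ be the symmetric operator on $\Omega\times\R$ with kernel
\[
|t-t'|^{-2}e^{-|x-x'|^2/(C|t-t'|)}\one_{\{|t-t'|<r^2\}},
\]
where $C$ is taken from \eqref{gauss}. On its support $\rho\le2(1+|x-x'|\,|t-t'|^{-1/2})$, so that \eqref{slow} gives
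\begin{equation}\label{Ir}
\I_rW^\alpha\le CrW^\alpha\quad\mbox{for }|\alpha|\le1,\qquad\mbox{and hence}\qquad\|\I_rR\|_*\le Cr\|R\|_* .
\end{equation}
We have included the flux in $W$ in order to control the local mass at each single time.

\begin{lem}\label{l_duh}
There is $C_0=C_0(\Omega,\kappa)$ such that $A_\eps w\le C_0W$ and
\begin{equation}\label{duh}
w\le C_0(\eps/r)^3W+C_0\I_r(|J|+\eps|g|)\qquad\mbox{a.e., for each }r\in(0,\eps].
\end{equation}
\end{lem}
\proof
For fixed $x$, the function $y(t):=K_\eps w(x,t)$ is absolutely continuous, and $|y'|\le C\eps^{-2}K_\eps(w+\eps|J|+\eps^2|g|)$ by Lemma \ref{l_ker}. Therefore
\[
y(t)\le\int_t^{t+\eps^2}(\eps^{-2}y+|y'|)\le CW(x,t),
\]
which implies the first claim. Next, for a.e.~$(x,t)$ Duhamel's formula reads
\[
w(x,t)=e^{r^2\Delta}w(x,t-r^2)+\int_0^{r^2}\!\!\io\big\{\nabla_{x'}\Gamma(s,x,x')\cdot J(x',t-s)+\Gamma(s,x,x')g(x',t-s)\big\}dx'ds .
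\]
Since $\Gamma(r^2,\cdot,\cdot)\le C(\eps/r)^3K_\eps$, we obtain \eqref{duh} from \eqref{gauss} and \eqref{slow}.
\qed

We can now state the criterion.

\begin{lem}\label{l_crit}
Suppose that for all small $\eps$ there are $V_\eps,R_\eps\ge0$, vanishing for $t\notin I$, such that
\begin{equation}\label{crit}
A_\eps|J|\le WV_\eps+R_\eps,\qquad\|V_\eps\|_{L^{5/2}(\Omega\times I)}=O(1),\qquad\|R_\eps\|_*=o(\eps)
\end{equation}
as $\eps\to0$. Then $\ell:=\ln w\in L^2(\R;W^{1,2}(\Omega))$ and $J/w\in L^2(\Omega\times\R)$, and weakly
\begin{equation}\label{log}
\ell_t\ge\nabla\cdot\Big(\nabla\ell-\frac Jw\Big)+\nabla\ell\cdot\Big(\nabla\ell-\frac Jw\Big)+\frac gw .
\end{equation}
\end{lem}
By \eqref{slow}, it is also sufficient to have \eqref{crit} with $|J|$ in place of $A_\eps|J|$.

\medskip\proof
{\em Step 1: The flux is rarely large.} Let $w_\eps:=\K w$ and
\[
j:=1-\frac{w_\eps}W=\frac{\K(\eps|J|+\eps^2|g|)}W\in[0,1].
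\]
Let $\LL$ have the kernel $\eps^{-5}\rho^{-4}$, so that it is bounded in $L^1$ and $L^\infty$ uniformly in $\eps$. For $\varphi\ge0$ we have $\K\varphi\le C\K A_\eps\varphi$. By \eqref{slow} and $M\kappa=4$, also $\K(W^{1-\kappa}\varphi)\le CW\LL\varphi$. Hence
\[
j\le C\eps\LL(W^\kappa V_\eps)+C\eps^2\LL(\eps^{-1}W^{\kappa-1}R_\eps+|g|).
\]
Because $j\le1$, this implies
\[
\eps^{-2}j^2\le C\LL\big(W^{2\kappa}V_\eps^2+\eps^{-1}W^{\kappa-1}R_\eps+|g|\big).
\]
In the bracket, the first summand is bounded in $L^{10/9}$, since $2\kappa+\frac45\le\frac9{10}$. The second tends to zero in $L^1$, and the third is a fixed integrable function. Consequently,
\begin{equation}\label{ui}
\lim_{k\to\infty}\limsup_{\eps\to0}\iint(\eps^{-2}j^2-k)_+=0 .
\end{equation}
In particular, $E_\eps:=\{j\ge\frac14\}$ has measure $o(\eps^2)$.

{\em Step 2: Removal of $E_\eps$.} We have $\partial_\nu w_\eps=0$ and
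\[
\partial_tw_\eps=\Delta w_\eps+\Theta+\K g,\qquad\Theta(z):=\iint\nabla_{x'}\K(z,z')\cdot J(z')\,dz' .
\]
As $w\ge0$, the kernel bounds give $|\partial_tw_\eps|+|\Delta w_\eps|\le C\eps^{-2}w_\eps$. The equation itself therefore shows that
\begin{equation}\label{theta}
|\Theta|\le C\eps^{-2}w_\eps+\K|g| .
\end{equation}
Let $\zeta:=\min\{1,(2-4j)_+\}$. Then $\zeta=1$ outside $E_\eps$ and $\zeta=0$ where $j\ge\frac12$. Moreover $|\nabla\zeta|\le C\eps^{-1}\one_{E_\eps}$, because $|\nabla\ln w_\eps|+|\nabla\ln W|\le C/\eps$. Given $0\le\phi\in C_0^\infty(\bar\Omega\times\R)$, put $\ell_\eps:=\ln w_\eps$ and $\psi_\eps:=\zeta\phi/w_\eps$. By \eqref{theta} and Step 1, $\iint(1-\zeta)|\Theta|\phi/w_\eps\to0$. Multiplying the equation by $\phi/w_\eps$, we thus find that
\begin{equation}\label{logeps}
-\iint\ell_\eps\phi_t=\iint\phi|\nabla\ell_\eps|^2-\iint\nabla\ell_\eps\cdot\nabla\phi+\iint J\cdot\nabla\K\psi_\eps+\iint\frac{g\phi}w+o(1).
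\end{equation}

{\em Step 3: The limit.} For $k\ge0$ let $J_k:=J\one_{\{|J|>k\}}$ and $Y_{k,\eps}:=\one_{\{j<1/2\}}\K|J_k|/w_\eps$. Then $Y_{k,\eps}\le2j/\eps$, and $Y_{k,\eps}\to|J_k|/w$ in measure. By \eqref{ui} and Vitali's theorem, this convergence holds in $L^2$ on bounded sets. In particular $J/w\in L^2$. From \eqref{comm} and the symmetry of $\K$ we obtain
\begin{equation}\label{tail}
\Big|\iint J_k\cdot\nabla\K\psi_\eps\Big|\le C\iint\K|J_k|\,|\nabla\psi_\eps|\le C\iint Y_{k,\eps}\big(\phi|\nabla\ell_\eps|+|\nabla\phi|\big)+O(\eps^{-2}|E_\eps|).
\end{equation}
For $k=0$ and $\phi=\phi(t)$, \eqref{logeps} and \eqref{tail} bound $\nabla\ell_\eps$ in $L^2$ on bounded sets. Hence $\nabla\ell_\eps\rightharpoonup\nabla\ell$ there.

For general $\phi$ it follows that $\psi_\eps$ and $\K\psi_\eps$ are bounded in $L^2(\R;W^{1,2}(\Omega))$ and converge weakly to $\phi/w$. Since $J-J_k\in L^2$, its contribution to the flux term in \eqref{logeps} converges. By \eqref{tail}, the upper limit of the contribution of $J_k$ is at most $C\|J_k/w\|_{L^2}$, which tends to zero as $k\to\infty$. Thus $\iint J\cdot\nabla\K\psi_\eps\to\iint J\cdot\nabla(\phi/w)$, and \eqref{log} follows by weak lower semicontinuity.
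\qed

Transport by the fluid will be handled by the next estimate. Its factor $\eps^{3/2}$ is better by half a power than \eqref{crit} requires.

\begin{lem}\label{l_prod}
Let $0\le U\in L^{10/3}(\Omega\times I)\cap L^2(I;W^{1,2}(\Omega))$. Then
\begin{equation}\label{prod}
A_\eps(vU)\le C_0WA_\eps U+C\eps^{3/2}W^{1/2}A_{\Lambda\eps}\big(|\nabla v|+|\nabla U|^2\big)\qquad\mbox{a.e.~in }\Omega\times I .
\end{equation}
Moreover, with a constant independent of $\eps$ and $\lambda>0$,
\begin{equation}\label{ftail}
\|vU\one_{\{U>\lambda\}}\|_*\le C(\lambda^{-2}+\eps^{3/2}).
\end{equation}
\end{lem}
\proof
Fix $(x,t)$. Let $|\cdot|_p$ denote the $L^p$ norm with respect to normalized measure on $B_\eps(x)\cap\Omega$, and let $v',U'$ be the deviations of $v,U$ from their means over this set. Then
\[
A_\eps(vU)-A_\eps v\,A_\eps U\le|v'|_{6/5}|U'|_6\le|v'|_1^{1/2}|v'|_{3/2}^{1/2}|U'|_6 .
\]
Here $|v'|_1\le2A_\eps v\le2C_0W$, so that \eqref{sp} yields \eqref{prod}.

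For \eqref{ftail}, apply \eqref{prod} to $\widetilde U:=(U-\frac\lambda2)_+\ge\frac12U\one_{\{U>\lambda\}}$, multiply by $W^{\kappa-1}$ and integrate. The first term is $O(\lambda^{-2})$, since $\widetilde U\le4\lambda^{-2}U^3$ with $U^3\in L^{10/9}$, while $W^\kappa$ is bounded in $L^{10}(\Omega\times I)$. The second is $O(\eps^{3/2})$.
\qed

\section{Boundedness and uniform convergence of $c$}\label{s4}
The signal is transported by the fluid only, so that the criterion applies to it without further assumptions. The iteration below is the classical one of Nash and Moser, which is insensitive to solenoidal drifts. A velocity-independent signal estimate is also the starting point of the large time analysis in \cite{chenyu}.

\begin{lem}\label{l_c}
For each $a\in[0,c_\star]$ and a.e.~$s>0$,
\begin{equation}\label{smooth}
\|c-a\|_{L^\infty(\Omega\times(s+1,\infty))}\le C\|c(\cdot,s)-a\|_{3/2}
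\end{equation}
with $C=C(\Omega)$. Moreover, $c\in L^\infty(\Omega\times(2,\infty))$ and $\nabla c\in L^2(\Omega\times(2,\infty))$.
\end{lem}
\proof
For a cut-off function $\xi=\xi(t)\ge0$ take $v:=\xi c$, $J:=vu$ and $g:=\xi'c-\xi nf(c)$. Then \eqref{prod} with $U=|u|$ implies \eqref{crit}. So \eqref{log} holds for $\ell=\ln(1+c)$ where $\xi=1$, and hence everywhere by a partition of unity. Since $u$ is solenoidal and vanishes on $\partial\Omega$, we have weakly
\begin{equation}\label{conv}
\nabla\cdot\big((1-e^{-\ell})u\big)+(1-e^{-\ell})u\cdot\nabla\ell=u\cdot\nabla\ell .
\end{equation}
Thus $\ell\in L^2_{loc}(W^{1,2})$ and $\ell_t+u\cdot\nabla\ell\ge\Delta\ell+|\nabla\ell|^2-e^{-\ell}nf(c)$.

Let $p\ge\frac32$ and $\psi(\sigma):=|\sigma-a|^p$. Define $\psi_k$ by $\psi_k''(\sigma)=\min\{\psi''(\sigma),(k-\sigma)_+\}$ and $\psi_k(a)=\psi_k'(a)=0$. The function $\psi_k'(\infty)c-\psi_k(c)$ is nondecreasing in $c$ and constant for large $c$. We apply Lemma \ref{l_chain} to it, as a function of $\ell$, and use the identity for $\io c$ from Lemma \ref{l_basic}. The transport term integrates to zero, and we obtain
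\[
\frac d{dt}\io\psi_k(c)+\io\psi_k''(c)|\nabla c|^2\le-\io\psi_k'(c)nf(c)\le0,
\]
because $f(c)>0$ implies $c>a$. By monotone convergence, for a.e.~$s$ and a.e.~$t>s$,
\begin{equation}\label{cp}
\|c(\cdot,t)-a\|_p^p+\int_s^t\io\big|\nabla|c-a|^{p/2}\big|^2\le\|c(\cdot,s)-a\|_p^p .
\end{equation}
Let $p_i:=\frac32\cdot3^i$ and $s_0:=s$. By \eqref{cp} and $W^{1,2}(\Omega)\hookrightarrow L^6(\Omega)$, we can successively choose $s_{i+1}\in(s_i,s_i+2^{-i-1})$ outside the exceptional null sets such that
\[
\|c(\cdot,s_{i+1})-a\|_{p_{i+1}}\le(C2^i)^{1/p_i}\|c(\cdot,s_i)-a\|_{p_i}.
\]
The product of these factors converges, so that \eqref{cp} yields \eqref{smooth}. For the last claim take $a=0$ and some $s<1$ with $c(\cdot,s)\in L^{3/2}(\Omega)$, and then use \eqref{cp} with $p=2$.
\qed

Our theorems are unaffected by a shift in time. We may therefore assume from now on that
\begin{equation}\label{cb}
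c\in L^\infty(\Omega\times(0,\infty)),\qquad\int_0^\infty\io\big(|\nabla c|^2+nf(c)\big)<\infty,
\end{equation}
and we put $\chi_0:=1+\|\chi(c)\|_{L^\infty(\Omega\times(0,\infty))}$. Condition \eqref{nc} is used only in the next lemma.

\begin{lem}\label{l_dec}
If \eqref{nc} holds, then there is $c_\infty\in[0,c_\star]$ with $\|c-c_\infty\|_{L^\infty(\Omega\times(t,\infty))}\to0$ as $t\to\infty$.
\end{lem}
\proof
The mean $\overline c(t)$ decreases to some $c_\infty\ge0$. Suppose that $c_\infty>c_\star$. Then $f\ge\sigma$ on $[c_\infty-2\sigma,c_\infty+2\sigma]$ for some $\sigma>0$, and hence for large $t$,
\[
\min\{n,1\}\le\sigma^{-1}nf(c)+\sigma^{-2}|c-\overline c|^2 .
\]
By \eqref{cb} and the Poincar\'e inequality, this contradicts \eqref{nc}. Thus $c_\infty\le c_\star$. Now apply \eqref{smooth} with $a=c_\infty$ at times $s_k\to\infty$ for which $\|\nabla c(\cdot,s_k)\|_2\to0$.
\qed

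Boundedness of $c$ also improves the integrability of its gradient.

\begin{lem}\label{l_max}
Let $p>1$, $n\in L^p_{loc}$ and $u\in L^r_{loc}$ with $r>2p$. Then $c_t,D^2c\in L^p_{loc}$, $\nabla c\in L^{2p}_{loc}$ and $\partial_\nu c=0$. For $t>1$, the norms on $\Omega\times(t,t+1)$ are bounded in terms of \eqref{cb} and the norms of $n$ and $u$ on $\Omega\times(t-1,t+1)$. In particular, always $\nabla c\in L^{8/3}_{loc}$.
\end{lem}
\proof
If $\nabla c\in L^{2q}_{loc}$, then $c_t-\Delta c=-u\cdot\nabla c-nf(c)$ lies in $L^{\tilde q}_{loc}$, where $\frac1{\tilde q}=\max\{\frac1p,\frac1r+\frac1{2q}\}$. After a cut-off in time, maximal regularity (\cite{gs}) gives $c_t,D^2c\in L^{\tilde q}_{loc}$. Then $\nabla c\in L^{2\tilde q}_{loc}$, because $\|\nabla c\|_{2\tilde q}^2\le C\|c\|_{W^{2,\tilde q}}\|c\|_\infty$. Starting from $q=1$ we reach $p$ in finitely many steps, since $\frac2r<\frac1p$. By Lemma \ref{l_basic} we may always take $p=\frac43$.
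\qed

\section{The logarithmic inequality for $n$}\label{s5}
Our aim is to show that $\ell:=\ln(1+n)$ belongs to $L^2_{loc}(W^{1,2})$ and weakly satisfies
\begin{equation}\label{L}
\ell_t+u\cdot\nabla\ell\ge\nabla\cdot(\nabla\ell-B)+\nabla\ell\cdot(\nabla\ell-B),\qquad B:=\frac n{n+1}\chi(c)\nabla c .
\end{equation}
This property is local in time. We fix a compact interval $I\subset(0,\infty)$ of length $1$ and a smooth $\xi:\R\to[0,1]$ supported in $I$, and use the notation of Section \ref{s3} with
\[
v:=\xi^2n,\qquad J:=v(u+\chi(c)\nabla c),\qquad g:=2\xi\xi'n .
\]
By Lemma \ref{l_crit} and \eqref{conv}, it suffices to verify \eqref{crit}. Extending functions by zero outside $\Omega$, we put
\[
V:=\one_I|\chi(c)\nabla c|,\qquad S:=\one_{\Omega\times I}(1+|u|+V)\in L^{8/3}(\R^4).
\]
Then $|J|+\eps|g|\le vS+\eps^2\xi'^2n$. The symbols $O$ and $o$ refer to $\eps\to0$, with everything else fixed.

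\subsection{Absorbing part of the drift}
\begin{lem}\label{l_abs}
Let $0\le b\le S$ and $h\ge1$ be bounded functions, possibly depending on $\eps$, with
\begin{equation}\label{schur}
\I_\eps(bhW^\alpha)\le\frac1{2C_0}hW^\alpha\qquad\mbox{for }\alpha\in\{1,\kappa-1\}.
\end{equation}
Put $R:=v(S-b)+\eps^2\xi'^2n$. Then there is $R'\ge0$ such that
\begin{equation}\label{split}
|J|+\eps|g|\le2C_0bhW+R'\qquad\mbox{and}\qquad\|R'\|_*\le2\|hR\|_*<\infty .
\end{equation}
In particular, \eqref{crit} holds if $bh$ is bounded in $L^{5/2}$ and $\|hR\|_*=o(\eps)$.
\end{lem}
\proof
We have $R\in L^1$ and $|J|+\eps|g|\le bw+R$. Let $w':=(w-2C_0hW)_+$ and $R':=bw'+R$. Then the first inequality in \eqref{split} holds. Inserting it into \eqref{duh} with $r=\eps$ and using \eqref{schur} with $\alpha=1$, we get
\[
w\le C_0W+C_0hW+C_0\I_\eps R',\qquad\mbox{so that}\qquad w'\le C_0\I_\eps R' .
\]
Multiply by $bhW^{\kappa-1}$ and integrate. By symmetry of $\I_\eps$ and \eqref{schur},
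\[
\|hbw'\|_*\le\tfrac12\|hR'\|_*=\tfrac12\|hbw'\|_*+\tfrac12\|hR\|_* .
\]
The left-hand side is finite, because $bh$ is bounded and supported in $\bar\Omega\times I$. Hence $\|hbw'\|_*\le\|hR\|_*$, which proves \eqref{split}.
\qed

\subsection{Signals of small oscillation}
The following is the main step of the paper. Its weight $h$ is modeled on the proof of the Fefferman-Phong inequality in \cite{cf}, which uses ideas of \cite{hedberg} and \cite{cr}.

\begin{lem}\label{l_key}
Assume \eqref{flux}. There is $\eta=\eta(\Omega,\delta)\in(0,1)$ such that if $0\le\chi_0(c-a)\le\eta$ a.e.~in $\Omega\times(0,\infty)$ for some $a\in\R$, then \eqref{L} holds for $t>6$.
\end{lem}
\proof
We may assume that $\delta\le1$. Let $I\subset(6,\infty)$, and fix
\[
\kappa:=\frac1{20},\qquad\beta:=\frac2\delta,\qquad\theta:=\frac1{16\beta},\qquad q:=1+2\theta .
\]
In this proof, constants $C$ depend on $\Omega$ and $\delta$ only.

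Let $Q_r(z)$ be the ball in $\R^4$ for the metric $d(z,z'):=\max\{|x-x'|,|t-t'|^{1/2}\}$. Write $\langle\varphi\rangle_Q$ for the mean over $Q$ and $\M\varphi(z):=\sup_r\langle|\varphi|\rangle_{Q_r(z)}$. With $I':=\{t:\operatorname{dist}(t,I)\le5\}$, put $U:=\M(\one_{I'}u)$. By the maximal theorem, $U\in L^{10/3}(\R^4)$. Also $\nabla U\in L^2(\R^4)$, because $\M$ is sublinear, bounded in $L^2$ and commutes with translations (cf.~\cite{kinnunen}).

We shall apply Lemma \ref{l_abs} with $b:=b_1+b_2$, where
\[
b_1:=S\one_{\{S\le\eta/\eps\}},\qquad b_2:=S\one_{\{\max\{\eta/\eps,\,\eps^{-1/4}U\}<S\le\eps^{-\beta}\}} .
\]
Since $|u|\le U$ for $t\in I$, for small $\eps$ we have
\begin{equation}\label{SV}
S\le2V\qquad\mbox{wherever }S>\max\{\eta/\eps,\eps^{-1/4}U\}.
\end{equation}

{\em Step 1: The remainder.} By \eqref{SV} and $\beta\delta=2$,
\[
S-b\le\eps^{-1/4}U\one_{\{U>\eta\eps^{-3/4}\}}+4\eps^2V^{1+\delta}.
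\]
Hence \eqref{ftail} and \eqref{flux} show that
\begin{equation}\label{R}
\|R\|_*=O(\eps^{5/4}).
\end{equation}

{\em Step 2: A Morrey bound independent of the flow.} We claim that
\begin{equation}\label{morrey}
\langle b_2^q\rangle_{Q_r}\le C(\eta/r)^q\qquad\mbox{for every ball }Q_r\subset\R^4 .
\end{equation}
As $\Omega\times I$ is covered by $C$ unit balls, it suffices to treat $r\le1$. We may assume that $b_2\not\equiv0$ in $Q_r$. Then the concentric ball $Q_{2r}$ lies in $\R^3\times I'$.

Let $\zeta$ be a standard cut-off function between $Q_r$ and $Q_{2r}$. By Lemma \ref{l_max} we may multiply the equation for $c$ by $(c-a)\zeta^2\ge0$. Dropping the consumption term gives
\[
\iint|\nabla c|^2\zeta^2\le\iint(c-a)^2\zeta(\zeta_t+u\cdot\nabla\zeta)-2\iint(c-a)\zeta\nabla c\cdot\nabla\zeta .
\]
With $\sigma:=\langle|u|\rangle_{Q_{2r}}$, Young's inequality and \eqref{SV} thus yield
\[
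\langle b_2^2\rangle_{Q_r}\le C\eta^2r^{-2}(1+r\sigma).
\]
If $r\sigma\le1$, then \eqref{morrey} follows from H\"older's inequality. Let $r\sigma>1$. For $z\in Q_r$ we have $Q_{2r}\subset Q_{3r}(z)$ and hence $U(z)\ge\sigma/8$. So $\frac18\eps^{-1/4}\sigma<b_2\le\eps^{-\beta}$ at all points of $Q_r$ where $b_2\ne0$, and in particular $r\sigma\le8\eps^{-\beta}$. Therefore
\begin{align*}
\langle b_2^q\rangle_{Q_r}\le C(\eps^{-1/4}\sigma)^{q-2}\,\frac{\eta^2\sigma}r
&=C\eta^2r^{-q}(r\sigma)^{2\theta}\eps^{(1-2\theta)/4}\\
&\le C\eta^2r^{-q}\eps^{-1/8+(1-2\theta)/4}\le C(\eta/r)^q .
\end{align*}

{\em Step 3: The weight.} Define
\[
\mu:=\frac\eta\eps+(\M b_2^q)^{1/q}\ge b,\qquad h:=\Big(\frac{\eps\mu}\eta\Big)^\theta\ge1 .
\]
For $\varphi\ge0$ and $\gamma\in(0,1)$ one has
\[
\langle(\M\varphi)^\gamma\rangle_{Q_r(z)}\le C_\gamma\sup_{r'\ge r}\langle\varphi\rangle_{Q_{r'}(z)}^\gamma .
\]
Indeed, for $\varphi\one_{Q_{2r}(z)}$ this is Kolmogorov's inequality. For the remaining part, note that a ball centered in $Q_r(z)$ which leaves $Q_{2r}(z)$ has radius $r'\ge r$ and lies in $Q_{2r'}(z)$. Taking $\varphi=b_2^q$ and $\gamma=\frac{1+\theta}q$, we infer from \eqref{morrey} that
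\[
\langle\mu^{1+\theta}\rangle_{Q_r(z)}\le C\min\Big\{\mu(z),\frac\eta r+\frac\eta\eps\Big\}^{1+\theta}.
\]
The kernel of $\I_\eps$, multiplied by $\rho^M$, is at most $Cd^{-4}\min\{1,\eps/d\}^3$. Using \eqref{slow} and summing over $r\in\{2^i\eps:i\in\mathbb Z\}$, for $|\alpha|\le1$ we obtain
\[
\frac{\I_\eps(\mu^{1+\theta}W^\alpha)}{W^\alpha}\le C\sum_{r\le\eps}r\min\Big\{\mu,\frac\eta r\Big\}^{1+\theta}+C\sum_{r>\eps}\frac{\eps^3}{r^2}\Big(\frac\eta\eps\Big)^{1+\theta}\le C_1\eta\mu^\theta,
\]
where the first sum has been split at $r=\eta/\mu$, and where $C_1=C_1(\Omega,\delta)$. Since $b\le\mu$, this proves \eqref{schur} once we fix $\eta\le1/(2C_0C_1)$.

{\em Step 4: Conclusion.} As $b_2\le\eps^{-\beta}$, we have $\sup h=O(\eps^{-\beta\theta})=O(\eps^{-1/16})$. Thus \eqref{R} gives $\|hR\|_*=o(\eps)$. For $\eps\le\eta$ we moreover have
\[
bh\le S\big(1+(\M S^q)^{1/q}\big)^\theta .
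\]
The right-hand side belongs to $L^{5/2}$, because $S\in L^{8/3}$ has bounded support and $\frac52(1+\theta)\le\frac83$. Lemma \ref{l_abs} now yields \eqref{crit}.
\qed

\subsection{Signals of arbitrary size}
Without smallness we absorb only the drift below the height $\eta/\eps$. The higher levels are treated one at a time, by varying $r$ in \eqref{duh}.

\begin{lem}\label{l_large}
Under the hypotheses of Theorem \ref{t2}, \eqref{L} holds.
\end{lem}
\proof
By Lemma \ref{l_max} we may assume that $\delta\le1$ and that $V\in L^s$ for some $s\in(4-2\delta,4]$. Choose $\beta>1/\delta$ with $\beta(4-s)<2$, and then $\kappa\in(0,\frac1{20}]$ so small that
\[
\gamma:=3-3\kappa-\beta(4-s+s\kappa)>1 .
\]
Let $h:=1$ and $b:=S\one_{\{S\le\eta/\eps\}}$. By \eqref{Ir}, condition \eqref{schur} holds for some small $\eta>0$. With $\lambda_0:=\eta/(3\eps)$, for small $\eps$ we have
\[
S-b\le3|u|\one_{\{|u|>\lambda_0\}}+3V\one_{\{V>\lambda_0\}} .
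\]
Let $\lambda=2^i\lambda_0\le\eps^{-\beta}$ with $i\ge0$, and let $r:=\eps^\kappa/\lambda$. For small $\eps$ we have $r\le\eps$, and \eqref{duh}, \eqref{split} and \eqref{Ir} give $w\le C(\eps/r)^3W+C\I_rR'$. Using \eqref{Ir} and \eqref{split} again, we find that
\[
\|vV\one_{\{\lambda<V\le2\lambda\}}\|_*\le C\eps^{3-3\kappa}\iint_{\{\lambda<V\le2\lambda\}}W^\kappa V^4+C\eps^\kappa\|R\|_* .
\]
There are $O(\ln\frac1\eps)$ such $\lambda$, and $\iint W^\kappa V^{s(1-\kappa)}=O(1)$ by H\"older's inequality. We sum over $\lambda$, and use \eqref{flux} where $V>\eps^{-\beta}$ and \eqref{ftail} for the term containing $u$. This shows that
\[
\|R\|_*\le O(\eps^\gamma+\eps^{\beta\delta}+\eps^{3/2})+o(1)\|R\|_* .
\]
Hence $\|R\|_*=o(\eps)$, and Lemma \ref{l_abs} applies.
\qed

\section{Estimates implied by the logarithmic inequality}\label{s6}
In this section we assume \eqref{L} and write $N:=1+n=e^\ell$. Let $G=G(N,c)$ satisfy $G_N\ge0$ and have bounded first and second derivatives as a function of $(\ell,c)$. Since $\nabla G_\ell-G_\ell\nabla\ell=N\nabla G_N$ and $\io u\cdot\nabla G=0$, Lemma \ref{l_chain} yields
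\begin{equation}\label{G}
\frac d{dt}\io G\ge-\io N\nabla G_N\cdot(\nabla\ell-B)-\io\nabla G_c\cdot\nabla c-\io G_c\,nf(c).
\end{equation}
A first consequence is that the population cannot collapse.

\begin{lem}\label{l_nc}
If \eqref{L} holds, then so does \eqref{nc}.
\end{lem}
\proof
For $\sigma\in(0,1)$ we may take $G=\ln(1+n/\sigma)$ in \eqref{G}. This gives
\[
\frac d{dt}\io\ln\Big(1+\frac n\sigma\Big)\ge\io\frac{\nabla n\cdot(\nabla n-n\chi(c)\nabla c)}{(n+\sigma)^2}\ge-\frac{\chi_0^2}4\io|\nabla c|^2 .
\]
As $\sigma\to0$ we have $\int_1^2\io\ln(1+n/\sigma)\to\infty$. By \eqref{cb} we can therefore fix $\sigma$ such that $\io\ln(1+n/\sigma)\ge1$ for a.e.~$t>2$. Since $\ln(1+n/\sigma)\le\frac n{2m}+C\min\{n,1\}$, it follows that $\io\min\{n,1\}\ge\frac1{2C}$ for these $t$.
\qed

Next we use a variant of the weighted $L^p$ functionals of \cite{win14} and \cite{win17}. As \eqref{G} is one-sided, we truncate in such a way that the functional differs from a multiple of the conserved mass by an admissible $G$.

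\begin{lem}\label{l_4}
Let $\sigma:=\frac1{200}$. Suppose that \eqref{L} holds, and that $0\le\chi_0(c-a)\le\sigma$ a.e.~for some $a\in\R$. Then
\begin{equation}\label{n4}
n\in L^\infty((1,\infty);L^4(\Omega))\qquad\mbox{and}\qquad\nabla n\in L^2(\Omega\times(1,\infty)).
\end{equation}
\end{lem}
\proof
Let $y:=\chi_0(c-a)/\sigma\in[0,1]$, $X:=\nabla\ell$ and $Z:=\nabla y$, so that $|B|\le\sigma|Z|$. For $p\in\{\frac32,4\}$ and $k\in\mathbb N$ define
\[
\omega(N):=\Big(\frac{kN}{k+N}\Big)^p,\qquad\alpha(N):=\int_0^N\!\!\int_0^s\frac{\omega(r)}{r^2}\,dr\,ds,\qquad\Psi:=\alpha(N)+\sigma\omega(N)y^2 .
\]
With $\vartheta:=\frac k{k+N}$ we have $N\omega'=p\vartheta\omega$ and $N^2\omega''=p\vartheta((p+1)\vartheta-2)\omega$. Hence $0\le N\omega'\le4\omega$ and $|N^2\omega''|\le12\omega$. The function $G:=\alpha'(\infty)N-\Psi$ satisfies
\[
G_N=\int_N^\infty\frac{\omega(r)}{r^2}\,dr-\sigma\omega'y^2\ge(1-4\sigma)\frac\omega N\ge0 .
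\]
Its first and second derivatives with respect to $(\ell,y)$ are bounded, because $\omega\le k^p$. By \eqref{G}, conservation of mass and $\Psi_y\ge0$, we obtain $\frac d{dt}\io\Psi+\io D\le0$, where
\begin{align*}
D&:=N^2\Psi_{NN}\,X\cdot(X-B)+N\Psi_{Ny}\,Z\cdot(2X-B)+\Psi_{yy}|Z|^2\\
&\ge\omega\big\{(1-12\sigma)|X|^2-18\sigma|X||Z|+(2\sigma-8\sigma^2)|Z|^2\big\}\\
&\ge(1-93\sigma)\omega|X|^2\ge\tfrac12\omega|X|^2 .
\end{align*}
As $k\to\infty$, $\omega$ increases to $N^p$ and $\Psi$ increases to $N^p(\frac1{p(p-1)}+\sigma y^2)$. Thus for a.e.~$s$ and a.e.~$t>s$,
\[
\io N^p(\cdot,t)+\int_s^t\io N^{p-2}|\nabla n|^2\le C\io N^p(\cdot,s).
\]
For $p=\frac32$ the right-hand side is finite for a.e.~$s$ by Lemma \ref{l_basic}. Hence $N^{3/4}\in L^2_{loc}(W^{1,2})$, so that $N(\cdot,s)\in L^{9/2}(\Omega)$ for a.e.~$s$. The choice $p=4$ now gives \eqref{n4}.
\qed

\section{Smoothness and stabilization. Proofs of Theorems \ref{t1} and \ref{t2}}\label{s7}
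Once \eqref{n4} is known, classical regularity theory applies.

\begin{lem}\label{l_reg}
If \eqref{n4} holds, then $(n,c,u)$ is eventually smooth. For some $\gamma\in(0,1)$, its norm in $C^{2+\gamma,1+\gamma/2}(\bar\Omega\times[t,t+1])$ remains bounded as $t\to\infty$.
\end{lem}
\proof
Up to a gradient, the force $n\nabla\Phi$ equals $F:=-\Phi\nabla n\in L^2(\Omega\times(1,\infty))$. By \eqref{energy} and the Poincar\'e inequality, $\nabla u\in L^2(\Omega\times(2,\infty))$. So there are times $s$, admissible in \eqref{energy}, at which $\|\nabla u(\cdot,s)\|_2^2+\int_s^\infty\|F\|_2^2$ is as small as we wish. If this quantity is below a constant depending on $\Omega$, then the Navier-Stokes system with data $u(\cdot,s)$ and force $F$ has a strong solution in
\[
L^\infty((s,\infty);W_0^{1,2}(\Omega))\cap L^2((s,\infty);W^{2,2}(\Omega)),
\]
and by Serrin's theorem every weak solution satisfying the energy inequality from $s$ coincides with it (\cite[Chapter V]{sohr}). Hence $u$ belongs to this space.

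Let $\mathcal U^p$ be the class of functions whose norms in $L^p(\Omega\times(t,t+1))$ are bounded for large $t$. By interpolation, $u\in\mathcal U^{10}$ and $\nabla u\in\mathcal U^{10/3}$. Lemma \ref{l_max} with $p=4$ shows that $b:=u+\chi(c)\nabla c\in\mathcal U^8$. By Duhamel's formula over unit time steps, \eqref{gauss} and Young's inequality, $n\in\mathcal U^r$ with $r\ge4$ implies $n\in\mathcal U^{\tilde r}$ whenever $\frac1{\tilde r}>\frac1r+\frac18-\frac15$. After finitely many steps, $n\in\mathcal U^\infty$.

We now use maximal regularity (\cite{gs}), with cut-offs in time, and the parabolic embedding theorems (\cite{lsu}). From $(u\cdot\nabla)u\in\mathcal U^{5/2}$ we get $\nabla u\in\mathcal U^5$ and $u\in\mathcal U^p$ for all $p<\infty$. Two more steps give $u_t,D^2u\in\mathcal U^p$ for all $p<\infty$. By Lemma \ref{l_max} the same holds for $c_t$ and $D^2c$. Since $b\cdot\nu=0$, the function $n$ solves the Neumann problem for
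\[
n_t-\Delta n=-b\cdot\nabla n-n\nabla\cdot b,
\]
where $b\in\mathcal U^\infty$ and $\nabla\cdot b\in\mathcal U^p$ for all $p<\infty$. Starting from $\nabla n\in\mathcal U^2$, we likewise obtain $n_t,D^2n\in\mathcal U^p$ for all $p<\infty$.

Thus $n,c,u$ and their gradients are uniformly H\"older continuous for large $t$. It remains to apply Schauder estimates to $c$, then to $n$ (\cite{lsu}), and to the Stokes system with force $F-(u\cdot\nabla)u$ (\cite{solonnikov}).
\qed

The rates follow from energy estimates for the now classical solution.

\begin{lem}\label{l_rate}
If the conclusions of Lemmata \ref{l_dec} and \ref{l_reg} hold, then so does \eqref{rates}.
\end{lem}
\proof
Let $\tilde n:=n-\overline n$ and $\tilde c:=c-\overline c$. We know that $n$ is bounded for large $t$, that $f(c_\infty)=0$ and that $f'(c_\infty)\ge0$. For $\sigma\in(0,1)$ it follows that, as $t\to\infty$,
\begin{align*}
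\frac12\frac d{dt}\|\tilde n\|_2^2+(1-\sigma)\|\nabla n\|_2^2&\le C_\sigma\|\nabla c\|_2^2,\\
\frac12\frac d{dt}\|\tilde c\|_2^2+\|\nabla c\|_2^2&=-\io\tilde nf(c)\tilde c-\overline n\io(f(c)-f(\overline c))\tilde c\le o(1)\big(\|\tilde n\|_2^2+\|\tilde c\|_2^2\big).
\end{align*}
Hence $E:=\|\tilde n\|_2^2+\sigma^{-1}C_\sigma\|\tilde c\|_2^2$ satisfies $\frac12E'+((1-\sigma)\lambda_N-o(1))E\le0$. Together with
\[
\frac12\frac d{dt}\|u\|_2^2+\lambda_S\|u\|_2^2\le C\|\tilde n\|_2\|u\|_2,
\]
this gives the asserted rates for the $L^2$ norms of $\tilde n$, $\tilde c$ and $u$. By Lemma \ref{l_reg}, for large $t$ we also have
\begin{align*}
|\tilde c_t-\Delta\tilde c+u\cdot\nabla\tilde c|&\le C(|\tilde n|+|\tilde c|+\|\tilde n\|_1+\|\tilde c\|_1),\\
|\tilde n_t-\Delta\tilde n+b\cdot\nabla\tilde n|&\le C(|\nabla\tilde c|+|D^2\tilde c|),
\end{align*}
and $u$ solves a Stokes system whose force is bounded by $C(|u|+|\tilde n|)$. We apply linear $L^p$ estimates and parabolic embeddings finitely many times. This bounds $\|\tilde n(\cdot,t)\|_\infty+\|\nabla\tilde c(\cdot,t)\|_\infty$ by a constant times the norm of $(\tilde n,\tilde c)$ in $L^2(\Omega\times(t-1,t))$. In the same way, $\|u(\cdot,t)\|_\infty$ is bounded by the corresponding norm of $(\tilde n,\tilde c,u)$.
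\qed

\noindent{\sc Proof} of Theorems \ref{t1} and \ref{t2}.\quad
Assume \eqref{flux} and \eqref{nc}. By Lemma \ref{l_dec}, after a shift in time there is $a\in\R$ such that $0\le\chi_0(c-a)\le\min\{\eta,\frac1{200}\}$, with $\eta$ from Lemma \ref{l_key}. After a further shift, that lemma provides \eqref{L}. Lemmata \ref{l_4}, \ref{l_reg} and \ref{l_rate} then yield eventual smoothness and \eqref{rates}.

Under the hypotheses of Theorem \ref{t2}, \eqref{nc} follows from Lemmata \ref{l_large} and \ref{l_nc}. This proves Theorem \ref{t2}. Finally, an eventually smooth solution satisfies these hypotheses with $\delta=1$ after a shift in time. Hence \eqref{nc} is also necessary in Theorem \ref{t1}.
\qed

\section{Appendix}
\noindent{\sc Proof} of Lemma \ref{l_ker}.\quad
For the lower bound, keep only the first term of the series for which $2^i\eps\ge|x-y|$, and use \eqref{gauss}. For the upper bounds, \eqref{gauss} and the boundedness of $\Omega$ give
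\[
K_\eps+\eps|\nabla_xK_\eps|+\eps^2|\Delta_xK_\eps|\le\frac C{\eps^3}\sum_{2^i\eps\le1}2^{-Mi}e^{-|x-y|^2/(C4^i\eps^2)}+C\eps^{M-3}\le\frac C{\eps^3}\Big(1+\frac{|x-y|}\eps\Big)^{-M}.
\]
To prove \eqref{comm}, note that $\nabla e^{r^2\Delta}$ annihilates constants. We subtract $A_r\varphi(x)$ from $\varphi$ and decompose $\Omega$ into dyadic annuli around $x$. By \eqref{gauss} and \eqref{sp},
\begin{align*}
|\nabla e^{r^2\Delta}\varphi(x)|&\le\frac Cr\sum_{l\ge0}8^le^{-4^l/C}A_{2^lr}|\varphi-A_r\varphi(x)|(x)\\
&\le C\sum_{l\ge0}128^le^{-4^l/C}A_{2^l\Lambda r}|\nabla\varphi|(x).
\end{align*}
On nonnegative functions we have $A_r\le Ce^{r^2\Delta}$ by \eqref{gauss}, and therefore
\[
\sum_{i\ge0}2^{(3-M)i}A_{2^{i+l}\Lambda\eps}\le C2^{(M-3)l}K_\eps .
\]
Taking $r=2^i\eps$ and summing over $i$ and $l$, we arrive at \eqref{comm}.
\qed

\end{document}
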